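# The functions that act on fractional Sobolev spaces of order between one and two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1<s<2$, $1\le p<\infty$ and $1\le q\le\infty$. We determine, in every dimension, all functions $f$ such that $u\mapsto f\circ u$ maps the Triebel–Lizorkin space $F^s_{p,q}(\mathbb R^n)$ into itself. The condition is that $f(0)=0$ and that $f'$ is a pointwise multiplier of $F^{s-1}_{p,q}(\mathbb R)$, in the local, global or homogeneous sense according as $sp>n$, $sp=n$ or $sp<n$. This settles the composition problem for $W^{s,p}$ and $H^{s,p}$, $1<p<\infty$, in the open range $1<s\le 1+1/p$. For $q<\infty$ we also prove that every such operator is continuous.

## 1. Introduction

All functions are real-valued. A Borel function $f:\mathbb R\to\mathbb R$ *acts* on a space if $T_fu=f\circ u$ maps that space into itself. The scale $F^s_{p,q}$ contains the Slobodeckij spaces $W^{s,p}$ ($q=p$, $s\notin\mathbb N$) and the Bessel potential spaces $H^{s,p}$ ($q=2$, $p>1$).

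### Previous results

Apart from $f(0)=0$, the following conditions are known; see [8, 18] for surveys.

- For $0<s<1$, and for $W^{1,p}$, the acting condition is local or global Lipschitz continuity (Igari [12], Marcus–Mizel [13], Bourdaud and Kateb; see [1]).
- For $s>1+1/p$ and $1<p<\infty$, $f$ acts on $F^s_{p,q}(\mathbb R)$ exactly when it belongs locally to that space. The same holds for Besov spaces on the line (Bourdaud–Moussai–Sickel [5, 6]).
- For $1<s\le1+1/p$, local Lipschitz continuity and local membership in the space are necessary. See also [7] for necessary conditions in the Besov scale.
- For $s<1+1/p$, the Bourdaud–Kateb condition
$$f'\in L^\infty,\qquad \int\sup_{|h|\le t}|f'(x+h)-f'(x)|^p\,dx\le Ct$$
is sufficient [2]; see [15] for the $F$-scale. For Besov spaces, and hence $W^{s,p}$, Moussai [16] weakened it to $f'\in L^\infty\cap\dot B^{1/p}_{p,\infty}$. Both conditions require $1+1/p$ derivatives of $f$, whatever the value of $s$.

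To my knowledge, no characterization was known for non-integer $s\in(1,1+1/p]$, even for $H^s(\mathbb R)$.

In Sobolev spaces of positive integer order, every acting $T_f$ is continuous [4, 13]. For $1<s<1+1/p$, even the continuity of the bounded map $u\mapsto|u|$ (see [3, 18]) was posed as a problem [8, 17]. Hientzsch, Scandone and Wegner [11] recently proved it for $p=q=2$, also for complex-valued $u$.

### Results

Fix $1<s<2$, $1\le p<\infty$ and $1\le q\le\infty$. Write $F^r=F^r_{p,q}$ and
$$\sigma=s-1,\qquad \gamma=s-1/p,\qquad \|y\|_Y=\Big(\int_{\mathbb R}\big(|h|^{-s}|y(h)|\big)^q\frac{dh}{|h|}\Big)^{1/q},$$
with the usual change for $q=\infty$. For functions on the line, put
$$R_hg(x)=g(x+h)-g(x)-hg'(x),\qquad Sg(x)=\|h\mapsto R_hg(x)\|_Y,$$
$$Dv(x)=\Big\|h\mapsto\int_{-|h|}^{|h|}|v(x+r)-v(x)|\,dr\Big\|_Y .$$
The quantity $\|Dv\|_p$ is Strichartz's form [19] of the homogeneous $F^\sigma$ seminorm.

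Let $\mathcal M$ and $\dot{\mathcal M}$ consist of those $\phi\in L^\infty(\mathbb R)$ for which, respectively,
$$\|\phi v\|_{F^\sigma}\le K\|v\|_{F^\sigma}\qquad\text{and}\qquad\|D(\phi v)\|_p\le K\|Dv\|_p$$
for all $v\in F^\sigma(\mathbb R)$. In each case the norm is $\|\phi\|_\infty$ plus the least $K$. Write $\phi\in\mathcal M_{\rm loc}$ if on each bounded interval $\phi$ agrees with an element of $\mathcal M$. A condition on $f'$ always includes that $f$ is locally Lipschitz.

**Theorem 1.** *Let $n\ge1$ and let $f$ be a Borel function.*

1. *$f$ acts on $F^s\cap L^\infty(\mathbb R^n)$ if and only if $f(0)=0$ and $f'\in\mathcal M_{\rm loc}$. For $sp>n$ this space is $F^s(\mathbb R^n)$.*
2. *If $sp=n$, then $f$ acts on $F^s(\mathbb R^n)$ if and only if $f(0)=0$ and $f'\in\mathcal M$.*
3. *If $sp<n$, then $f$ acts on $F^s(\mathbb R^n)$ if and only if $f(0)=0$ and $f'\in\dot{\mathcal M}$.*

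*In each case $T_f$ is bounded on bounded sets. For every $n$, if $f(0)=0$, then*
$$\|f\circ u\|_{F^s}\le C\|f'\|_{\mathcal M}\big(\|u\|_{F^s}+\|\nabla u\|_{sp}^s\big),\qquad \|f\circ u\|_{F^s}\le C\|f'\|_{\dot{\mathcal M}}\|u\|_{F^s}.\tag{1}$$

**Theorem 2.** *If $q<\infty$ and $f$ acts on one of the spaces in Theorem 1, then $T_f$ is continuous on that space.*

The multiplier conditions can be made explicit, by Proposition 7 below or by the capacitary criterion of Maz'ya and Shaposhnikova [14, Ch. 4]. For $q=p>1$, that criterion says that a bounded $\phi$ lies in $\mathcal M$ exactly when
$$\int_E\int_{\mathbb R}\frac{|\phi(t)-\phi(\tau)|^p}{|t-\tau|^{1+\sigma p}}\,d\tau\,dt\le C\operatorname{cap}_{\sigma,p}(E)\quad\text{for all compact }E,$$
where $\operatorname{cap}_{\sigma,p}$ is the Bessel capacity.

With the earlier results, Theorem 1 completes the classification for $W^{s,p}(\mathbb R)$ and $H^{s,p}(\mathbb R)$, for all $s>0$ and $1<p<\infty$. Besov spaces with $q\ne p$ are not treated.

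### Method

We share some tools with the approach of Ehrnström and Pei [9] to composition on the torus for $s>1+1/p$. They work directly with differences and derivatives, change the order of a difference through $2\Delta_h=\Delta_{2h}-\Delta_h^2$, and recover $f$ by composing it with cut-offs of the identity.

Iterating the same difference identity relates second differences to the functional $S$, which obeys an almost exact chain rule. Two new steps then reach $s\le1+1/p$.

- For $u\in F^s(\mathbb R)$, the level sum
$$V_u(t)=\Big(\sum_{u(x)=t}|u'(x)|^{sp-1}\Big)^{1/p}$$
has $\sigma$ derivatives in $L^p$ as a function of $t$.
- Conversely, prescribed functions $v$ can be realized as level sums. For this we replace the identity by the solution of $U'=v(U)^{1/\gamma}$.

## 2. Preliminaries

Constants in $\lesssim$ depend only on $n,s,p,q$ and on fixed auxiliary functions. Put $[g]=\big\|\,\|h\mapsto\Delta^2_hg(x)\|_Y\big\|_{L^p(dx)}$. We use the following standard facts; see [18], [20, §2.5.10], [21, §3.5.3] and [22, Thm. 4.4].

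**(F1)** On $\mathbb R$,
$$\|g\|_{F^s}\approx\|g\|_p+[g]\approx\|g\|_{F^\sigma}+\|g'\|_{F^\sigma},\qquad \|v\|_{F^\sigma}\approx\|v\|_p+\|Dv\|_p.$$
In particular $\dot{\mathcal M}\subset\mathcal M$.

**(F2)** (Fubini property.) $\|u\|_{F^s(\mathbb R^n)}\approx\sum_j\big\|\,\|u\|_{F^s(\mathbb R,dx_j)}\big\|_{L^p(\mathbb R^{n-1})}$.

In (F1) and (F2), finiteness of the equivalent expression implies membership in the space.

**(F3)** $F^s(\mathbb R^n)$ embeds in $W^{1,p}$. It embeds in $W^{1,sp}$ if $sp\ge n$, and in $C_0$ if $sp>n$. Functions in $C_c^\infty$ are multipliers, and $\|g\|_{F^s}\lesssim\|g\|_p^{1-s/2}\|g\|_{W^{2,p}}^{s/2}$.

**(F4)** Suppose $0<r<n/p$, or $r=n/p$ and $p>1$. Then every open cube $Q$ carries functions $\omega\in C_c^\infty(Q)$ that equal $1$ near its centre and have arbitrarily small $F^r$ norm.

Let $g$ be locally absolutely continuous. At points of differentiability $\Delta_h^2g=R_{2h}g-2R_hg$, and iteration gives $R_hg=\sum_{j\ge1}2^{j-1}\Delta^2_{2^{-j}h}g$. Since
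$$\|y(w\,\cdot)\|_Y=|w|^s\|y\|_Y\qquad(w\neq0)\tag{2}$$
and $s>1$, we obtain $\|Sg\|_p\approx[g]$.

Put $G_\varepsilon g(x)=\sup_{0<|h|\le\varepsilon}|h|^{-s}|R_hg(x)|$ for $0<\varepsilon\le\infty$. The inner integral defining $Dv$ increases with $|h|$, so it is at most $C|h|^sDv(x)$. Hence
$$Sg\le D(g'),\qquad G_\infty g\lesssim D(g'),\qquad |v(t)-v(\tau)|\lesssim|t-\tau|^\sigma\big(Dv(t)+Dv(\tau)\big).\tag{3}$$
For the last inequality, average $|v(t)-v(r)|+|v(r)-v(\tau)|$ over $r$ between $t$ and $\tau$.

Optimizing $|u'(x)|\le2\|u\|_\infty/h+h^\sigma G_\infty u(x)$ over $h>0$, and using (F2), gives the Gagliardo–Nirenberg inequality
$$\|\nabla u\|_{sp}^s\lesssim\|u\|_\infty^\sigma\|u\|_{F^s}.\tag{4}$$

We also need
$$\|Dv\|_p\lesssim\|Sg\|_p\qquad\text{if }g'=v\in L^p.\tag{5}$$
To prove this, let $k=e^{-x}1_{x>0}$ and $z=k*v$. Then $z'=v-k*v$, so $Sz\le Sg+k*Sg$. Since $v=z+z'$, we get $\|Dv\|_p\lesssim\|z\|_{F^s}\lesssim\|v\|_p+\|Sg\|_p$. Apply this to $v(\lambda\,\cdot)$ and let $\lambda\to\infty$.

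Following Hajłasz [10], we call $H\ge0$ a *gradient of $V$ on $J$* if
$$|V(t)-V(\tau)|\le|t-\tau|^\sigma\big(H(t)+H(\tau)\big)$$
for all $t,\tau\in J$ outside a null set. By (3), $C\,Dv$ is a gradient of $v$.

## 3. The chain rule and the level sum

For locally absolutely continuous $u$, almost every $t$ is a *regular value*: at each point of $u^{-1}(t)$ the derivative exists and is nonzero. For measurable $\rho\ge0$ we have the area formula
$$\int\rho(x)|u'(x)|\,dx=\int\sum_{u(x)=t}\rho(x)\,dt.$$
In particular $\|V_u\|_p=\|u'\|_{sp}^s$.

**Lemma 3.** *Let $f$ be $L$-Lipschitz, $u$ locally absolutely continuous, and $v\in F^\sigma(\mathbb R)$. Then*
$$\|S(f\circ u)\|_p\le\|V_uSf\|_p+L\|Su\|_p,\qquad \|V_uSf\|_p\le\|S(f\circ u)\|_p+L\|Su\|_p,\tag{6}$$
$$\|D(f'v)\|_p\lesssim\|vSf\|_p+L\|Dv\|_p,\qquad \|vSf\|_p\le\|D(f'v)\|_p+L\|Dv\|_p.\tag{7}$$

*Proof.* Almost everywhere $(f\circ u)'=f'(u)u'$, where the product is read as $0$ if $u'=0$. With the same convention, for almost every $x$ and all $h$,
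$$R_h(f\circ u)(x)=(R_{hu'(x)}f)(u(x))+\big\{f(u(x+h))-f(u(x)+hu'(x))\big\}.\tag{8}$$
The term in braces is bounded by $L|R_hu(x)|$. By (2), the first term has $Y$-norm $|u'(x)|^s(Sf)(u(x))$. By the area formula, the $L^p$ norm of this function is $\|V_uSf\|_p$. This proves (6).

If $g'=f'v$, then
$$R_hg(t)=v(t)R_hf(t)+\int_0^hf'(t+r)\big(v(t+r)-v(t)\big)\,dr.$$
Together with (3) and (5), this gives (7). ∎

The next lemma is the main estimate. Its second version is used only for Theorem 2.

**Lemma 4.** *Let $u\in F^s(\mathbb R)$. Take either $G=G_\infty u$ and $\ell_0=\varepsilon=\infty$, or*
$$G=G_\varepsilon u+\varepsilon^{-\sigma}\min(|u'|,2\ell_0/\varepsilon),\qquad 0<\varepsilon,\ell_0<\infty.\tag{9}$$
*Then there is $H\ge0$ with $\|H\|_p\le\|G\|_p$ such that*
$$|V_u(t)-V_u(\tau)|\le4|t-\tau|^\sigma\big(H(t)+H(\tau)\big)$$
*for all $t,\tau$ outside a null set with $|t-\tau|\le\ell_0$.*

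*Proof.* Put $w_x=|u'(x)|$, and put $e(x)=G(x)w_x^{-1/p}$ where $w_x>0$. Define $H(t)^p=\sum_{u(x)=t}e(x)^p$. The area formula gives $\|H\|_p\le\|G\|_p$. Note that $V_u(t)$ is the $\ell^p$ norm of $(w_x^\gamma)_{u(x)=t}$. It is finite almost everywhere by (4).

Fix distinct regular values $t,\tau$ with $\ell=|t-\tau|\le\ell_0$. Call $x\in u^{-1}(t)$ *bad* if $w_x^s\le4\ell^\sigma G(x)$. For such $x$,
$$w_x^\gamma\le4\ell^\sigma e(x).\tag{10}$$

Suppose $x$ is not bad, and put $d=2\ell/w_x$. Then $d\le\varepsilon$. Otherwise $w_x<2\ell_0/\varepsilon$, so $G(x)\ge\varepsilon^{-\sigma}w_x>(2\ell)^{-\sigma}w_x^s$ and $x$ would be bad. For $|h|\le d$ we therefore have
$$|R_hu(x)|\le G(x)d^\sigma|h|\le\tfrac12w_x|h|.$$
Move from $x$ in the direction in which $hu'(x)$ has the sign of $\tau-t$. For $0<|h|\le d$, the number $u(x+h)-t$ has that sign and modulus at least $w_x|h|/2$. So $u$ reaches $\tau$ at a first point $y=y(x)$, with $|y-x|\le d$. Between $x$ and $y$, the values of $u$ lie strictly between $t$ and $\tau$.

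The map $x\mapsto y(x)$ is injective. Indeed, since $u'(y)\ne0$, values between $t$ and $\tau$ occur near $y$ on only one side, and $x$ is the first point on that side at which $u=t$.

With $h=y-x$ we have $R_hu(x)+R_{-h}u(y)=h(u'(y)-u'(x))$. Thus
$$|w_x-w_y|\le d^\sigma\big(G(x)+G(y)\big).$$
Suppose $w_y<w_x$. Since $0<\gamma<2$ and $\gamma-1-\sigma=-1/p$,
$$w_x^\gamma-w_y^\gamma\le2w_x^{\gamma-1}(w_x-w_y)\le4\ell^\sigma w_x^{-1/p}\big(G(x)+G(y)\big).$$
It follows that
$$w_x^\gamma\le w_y^\gamma+4\ell^\sigma\big(e(x)+e(y)\big),\tag{11}$$
and this is trivial if $w_y\ge w_x$.

Now (10), (11), injectivity and Minkowski's inequality give $V_u(t)\le V_u(\tau)+4\ell^\sigma(H(t)+H(\tau))$. Interchange $t$ and $\tau$ to finish. ∎

## 4. Trace inequalities and sufficiency

Let $f$ be Lipschitz and $J$ a bounded open interval. Let $A_f(J)\in[0,\infty]$ be the least constant such that
$$\Big\|Sf\sum_ic_i|I_i|^\sigma1_{I_i}\Big\|_p\le A_f(J)\Big\|\sum_ic_i1_{I_i}\Big\|_p\tag{12}$$
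for all finite families of intervals $I_i\subset J$ and numbers $c_i>0$. By monotone convergence, (12) extends to countable families. For $p=1$ we simply have $A_f(J)=\sup_{I\subset J}|I|^{\sigma-1}\int_ISf$.

**Lemma 5.** *Let $H\in L^p(J)$ be a gradient of $V\in L^p(J)$ on $J$. Put $\Lambda=\|H\|_{L^p(J)}+|J|^{-\sigma}\|V\|_{L^p(J)}$. There are countably many intervals $I_i\subset J$ and numbers $c_i>0$ such that*
$$|V|\le C|J|^{\sigma-1/p}\Lambda+\sum_ic_i|I_i|^\sigma1_{I_i}\ \text{ a.e. on }J,\qquad\Big\|\sum_ic_i1_{I_i}\Big\|_p\le C\|H\|_{L^p(J)}.$$
*Consequently*
$$\|VSf\|_{L^p(J)}\lesssim A_f(J)\big(\|H\|_{L^p(J)}+|J|^{-\sigma}\|V\|_{L^p(J)}\big).\tag{13}$$

*Proof.* We adapt the chaining argument of [10]. If $H=0$ almost everywhere, then $V$ is constant and the claim is clear. Otherwise set $H=\infty$ on the exceptional set. By the Vitali–Carathéodory theorem, we may replace $H$ by a lower semicontinuous majorant of at most twice the norm. We define $\Lambda$ with this new $H$.

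Put $\lambda=|J|^{-1/p}\Lambda$, and choose $a\in J$ with $H(a)+|J|^{-\sigma}|V(a)|\le\lambda$. The sets $\Omega_k=\{H>2^k\lambda\}$, $k\ge0$, are open and omit $a$.

If $H(t)<\infty$, let $t_k$ be the point nearest to $t$ that lies on the closed segment from $t$ to $a$ and outside $\Omega_k$. Then $t_k=t$ for large $k$, and $|V(t_0)|\le3\lambda|J|^\sigma$. If $t\notin\Omega_k$, then $t_k=t_{k+1}$. If $t$ lies in a component $I$ of $\Omega_k$, then $|t_k-t_{k+1}|\le|I|$, so
$$|V(t_k)-V(t_{k+1})|\le3\cdot2^k\lambda|I|^\sigma.$$
Take all components of all the $\Omega_k$, giving those of $\Omega_k$ the coefficient $3\cdot2^k\lambda$. Telescoping gives the bound for $|V|$, and $\sum c_i1_{I_i}\le6H$.

For (13), apply (12) to this family and to the single interval $J$. ∎

Fix $\theta\in(1-\sigma,1)$. For a finite family $(c_i,I_i)$, where $I_i$ has centre $t_i$ and length $r_i$, put
$$N=\Big\|\sum c_i1_{I_i}\Big\|_p,\qquad\Theta(t)=\sum c_i\Big(1+\frac{|t-t_i|}{r_i}\Big)^{-\theta-\sigma}.$$

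**Lemma 6.** *We have $\|\Theta\|_p\lesssim N$. Suppose $\psi\in C^1$ satisfies $|\psi^{(j)}(z)|\lesssim(1+|z|)^{-\theta-j}$ for $j=0,1$. Then $D\psi(z)\lesssim(1+|z|)^{-\theta-\sigma}$, and the function*
$$v(t)=\sum c_ir_i^\sigma\,\psi\Big(\frac{t-t_i}{r_i}\Big)\tag{14}$$
*satisfies $\|Dv\|_p\lesssim N$.*

*Proof.* Let $M$ be the Hardy–Littlewood maximal operator and let $0\le\rho\in L^{p'}$. Since $\theta+\sigma>1$ and $p'>1$,
$$\int\Theta\rho\lesssim\sum c_ir_i\inf_{I_i}M\rho\le\int\sum c_i1_{I_i}M\rho\lesssim N\|\rho\|_{p'}.$$

Put $Z=1+|z|$. The inner integral in $D\psi(z)$ is $O(h^2Z^{-\theta-1})$ for $|h|\le Z/2$, and $O(|h|Z^{-\theta})$ otherwise. Taking the $Y$-norm gives the bound for $D\psi$. Scaling and subadditivity then give $Dv\lesssim\Theta$. ∎

**Proposition 7.** *Let $f$ be Lipschitz and $\ell>0$. Then $f'\in\mathcal M$ if and only if $\sup_{|J|=\ell}A_f(J)<\infty$. Likewise, $f'\in\dot{\mathcal M}$ if and only if $\sup_JA_f(J)<\infty$. Moreover,*
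$$\sup_{|J|\le1}A_f(J)\lesssim\|f'\|_{\mathcal M},\qquad\sup_JA_f(J)\lesssim\|f'\|_{\dot{\mathcal M}}.$$
*If $H$ is a gradient of $V\in L^p$ on $\mathbb R$, then*
$$\|VSf\|_p\lesssim\|f'\|_{\mathcal M}(\|H\|_p+\|V\|_p),\qquad\|VSf\|_p\lesssim\|f'\|_{\dot{\mathcal M}}\|H\|_p.\tag{15}$$

*Proof.* In (14), take $\psi\in C_c^\infty$ with $\psi\ge1_{[-1/2,1/2]}$. For a family in $J$ we then have $v\ge\sum c_ir_i^\sigma1_{I_i}$, $\|Dv\|_p\lesssim N$ and $\|v\|_p\lesssim|J|^\sigma\|\Theta\|_p\lesssim|J|^\sigma N$. The second inequality in (7) gives
$$A_f(J)\lesssim(1+|J|^\sigma)\|f'\|_{\mathcal M},\qquad A_f(J)\lesssim\|f'\|_{\dot{\mathcal M}}.$$

Next, summing the $p$-th powers of (13) over a partition into intervals of length $\ell$ gives
$$\|VSf\|_p\lesssim\sup_{|J|=\ell}A_f(J)\,\big(\|H\|_p+\ell^{-\sigma}\|V\|_p\big).$$
Letting $J\uparrow\mathbb R$ in (13) gives $\|VSf\|_p\lesssim\sup_JA_f(J)\|H\|_p$. These two bounds imply (15). With $V=v\in F^\sigma$, $H=C\,Dv$ and the first inequality in (7), they also give the converse implications. ∎

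**Proof of sufficiency in Theorem 1.** Let $n=1$. By Lemma 4 and (3), $V_u$ has a gradient of $L^p$ norm $\lesssim\|u\|_{F^s}$. Also $\|V_u\|_p=\|u'\|_{sp}^s$ and $\|f\circ u\|_p\le\|f'\|_\infty\|u\|_p$. So (6) and (15) give (1).

For general $n$, apply this on lines parallel to the axes and use (F2). The $L^p(\mathbb R^{n-1})$ norm of $\|\partial_ju\|^s_{L^{sp}(dx_j)}$ is $\|\partial_ju\|_{sp}^s$, so (1) follows.

Case 3 is now immediate, and case 2 follows from (F3). In case 1, on the set $\{\|u\|_\infty\le R\}$ replace $f$ by a function that agrees with it on $[-R,R]$ and has derivative in $\mathcal M$. Then use (4). ∎

## 5. Necessity

Fix $\chi\in C_c^\infty(-1,1)$ with $\chi(t)=t$ for $|t|\le1/2$, and put $\chi_\ell=\ell\chi(\cdot/\ell)$. By (3), Lemma 6 and scaling,
$$S\chi_\ell(t)\lesssim(\ell+|t|)^{-\sigma}.\tag{16}$$

**Lemma 8.** *Let $J=(-\ell/2,\ell/2)$, and let $(c_i,I_i)$ be a finite family in $J$, normalized so that $N=\ell$. There is $u\in C_c^\infty(-1,1)$ with*
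$$\|u\|_{F^s}\le C_1\ell,\qquad\sum c_i|I_i|^\sigma1_{I_i}\le C_1V_u,$$
*where $C_1$ is independent of $\ell$ and of the family.*

*Proof.* Add $J$ to the family with coefficient $\ell^{1-1/p}$, so that now $N\le2\ell$. Define $v$ by (14) with $\psi(z)=(1+z^2)^{-\theta/2}$. Then $v$ is smooth, positive and bounded, and
$$v\gtrsim\sum c_ir_i^\sigma1_{I_i},\qquad v\gtrsim\ell^\gamma\ \text{ on }[-\ell,\ell],\qquad\|Dv\|_p\lesssim\ell.$$
Since $0<\theta<1$, $\psi$ is an $A_1$ weight. The $A_1$ inequality is preserved, with the same constant, by translations, dilations and positive sums. Hence
$$\frac1{|I|}\int_Iv\lesssim\inf_Iv\quad\text{for every bounded interval }I.\tag{17}$$

Put $\beta=1/\gamma$, $X(t)=\int_0^tv^{-\beta}$ and $U=X^{-1}$. Then $U$ is a smooth diffeomorphism of $\mathbb R$ with $U'=v(U)^\beta$. Therefore $V_U=v$. We claim that
$$SU(X(t))\lesssim v(t)^{\beta/p}Dv(t).\tag{18}$$

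Fix $t$. For $k\neq0$ write $h=X(t+k)-X(t)$, and let $m$ be the minimum of $v$ between $t$ and $t+k$. Jensen's inequality and (17) give $|h|\gtrsim|k|m^{-\beta}$. Consequently
$$\frac{dh}{|h|}=\frac{v(t+k)^{-\beta}\,dk}{|h|}\lesssim\frac{dk}{|k|}.$$
Moreover,
$$R_hU(X(t))=k-v(t)^\beta h=v(t)^\beta\int_0^k\big(v(t)^{-\beta}-v(t+r)^{-\beta}\big)\,dr.$$
For $a,b\ge m$ we have $|a^{-\beta}-b^{-\beta}|\lesssim m^{-\beta}|a-b|/\max(a,b)$. Thus
$$|h|^{-s}|R_hU(X(t))|\lesssim v(t)^{\beta-1}m^{\beta\sigma}|k|^{-s}\int_{-|k|}^{|k|}|v(t+r)-v(t)|\,dr.$$
Since $m\le v(t)$ and $\beta s-1=\beta/p$, this proves (18). As $X'=v^{-\beta}$, it follows that $\|SU\|_p\lesssim\|Dv\|_p\lesssim\ell$.

Now set $u_0=\chi_\ell\circ U$. Since $r_i+|t-t_i|\le2(\ell+|t|)$, (16) gives $vS\chi_\ell\lesssim\Theta$. By (6),
$$\|Su_0\|_p\lesssim\|\Theta\|_p+\|SU\|_p\lesssim\ell.$$
The bound $v\gtrsim\ell^\gamma$ on $[-\ell,\ell]$ gives $|X(\pm\ell)|\le C_0$ for a constant $C_0\ge1$. So $u_0\in C_c^\infty(-C_0,C_0)$. Since $|u_0|\lesssim\ell$, we get $\|u_0\|_{F^s}\lesssim\ell$. Finally, $V_{u_0}\ge V_U=v$ on $J$. The function $u=u_0(C_0\,\cdot)$ has the required properties. ∎

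For a Borel function $f$, define
$$\Gamma(b,\delta)=\sup\big\{[f(b+u)]:\ u\in C_c^\infty(-1,1),\ \|u\|_{F^s(\mathbb R)}\le\delta\big\}.$$
Suppose $f$ is $L$-Lipschitz and $J$ has centre $b$ and length $\ell$. Lemma 8 and the second inequality in (6), applied to $f(b+\cdot)$, give
$$A_f(J)\lesssim L+\ell^{-1}\Gamma(b,C_1\ell).\tag{19}$$

It remains to bound $L$ and $\Gamma$. The next two lemmas follow classical arguments of Igari [12] and Bourdaud [1].

**Lemma 9.** *There is $c>0$ such that, whenever $\Gamma(b,\delta)<\infty$, $f$ is Lipschitz on $[b-c\delta,b+c\delta]$ with constant $\lesssim\Gamma(b,\delta)/\delta$.*

*Proof.* Let $P$ be smooth and $1$-periodic, with $P=1$ on $[0,\frac18]$ and $P=0$ on $[\frac14,\frac78]$. Let $\eta\in C_c^\infty(-1,1)$ equal $1$ on $[-\frac12,\frac12]$. For distinct $a,a'\in[-c\delta,c\delta]$ put
$$u(x)=\eta(x)\big(a+(a'-a)P(\nu x)\big).$$
By (F3), $\|u\|_{F^s}\lesssim|a|+\nu^s|a'-a|$ for $\nu\geq1$. If $c$ is small, we can choose $\nu\ge4$ with $\nu^s|a'-a|\approx\delta$ and $\|u\|_{F^s}\le\delta$.

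If $x\in[-\frac12,0]$, $\nu x\in[0,\frac18]+\mathbb Z$ and $\nu h\in[\frac14,\frac38]$, then $\Delta_h^2(f(b+u))(x)=f(b+a')-f(b+a)$. Hence $\nu^s|f(b+a')-f(b+a)|\lesssim\Gamma(b,\delta)$. ∎

**Lemma 10.** *Suppose $f$ acts in case 1, 2 or 3 of Theorem 1. Then, respectively:*

1. *for each $b$ there is $\delta>0$ with $\Gamma(b,\delta)<\infty$;*
2. *there is $\delta>0$ with $\sup_b\Gamma(b,\delta)<\infty$;*
3. *$\Gamma(0,\delta)=O(\delta)$ as $\delta\to\infty$.*

*Proof.* Let $\mathcal X$ be the space on which $f$ acts. Clearly $f(0)=0$. We first show that for each $b$ there are a cube $Q$ and numbers $\delta_0,B>0$ such that
$$W\in C_c^\infty(Q),\quad\|W\|_{\mathcal X}\le\delta_0\quad\Longrightarrow\quad\|f(b+W)-f(b)\|_{F^s}\le B.\tag{20}$$

Choose cubes $Q_j$ whose doubles are disjoint and lie in $(0,1)^n$. Choose $\eta_j\in C_c^\infty(2Q_j)$ equal to $1$ on $Q_j$, and let $m_j$ be its multiplier norm on $F^s$. If (20) always fails, there are $W_j\in C_c^\infty(Q_j)$ with $\|W_j\|_{\mathcal X}\le2^{-j}$ and $\|f(b+W_j)-f(b)\|_{F^s}>jm_j$. Take $\eta\in C_c^\infty((-1,2)^n)$ equal to $1$ on $[0,1]^n$, and put $W=b\eta+\sum W_j\in\mathcal X$. Then
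$$f(b+W_j)-f(b)=\eta_j\big(f(W)-f(b)\eta\big)$$
for all $j$, which contradicts $f(W)\in F^s$.

By translation, assume that $Q$ is centred at $0$. Fix $\zeta\in C_c^\infty((-1,1)^{n-1})$ equal to $1$ on $[-\frac12,\frac12]^{n-1}$; omit it if $n=1$. For $u\in C_c^\infty(-1,1)$ and $0<r\le1$, put $u_r(x)=u(x_1/r)\zeta(x'/r)$. By (F1), (F2) and scaling,
$$\|u_r\|_{F^s}\le C_2r^{n/p-s}\|u\|_{F^s},\qquad\|f(b+u_r)-f(b)\|_{F^s}\gtrsim r^{n/p-s}[f(b+u)].\tag{21}$$
Also $\|u_r\|_\infty\lesssim\|u\|_{F^s}$.

In case 1, fix $r$ with $[-r,r]^n\subset Q$ and combine (20) and (21).

In case 2, use (20) at the base point $0$. Here $p=n/s>1$. Given $b$, choose $\omega$ as in (F4) with $\|b\omega\|_{F^s}\le\delta_0/2$. Then choose $r$ so that $\omega=1$ on $[-r,r]^n$. If $C_2\|u\|_{F^s}\le\delta_0/2$, the function
$$f(b+u_r)-f(b)=f(b\omega+u_r)-f(b\omega)$$
has norm at most $2B$. Since $r^{n/p-s}=1$, (21) gives a bound for $\Gamma(b,\delta_0/(2C_2))$ that is independent of $b$.

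In case 3, take $b=0$. For large $\delta$, define $r$ by $C_2r^{n/p-s}\delta=\delta_0$. Then $[-r,r]^n\subset Q$, and (20) and (21) give $\Gamma(0,\delta)\lesssim B\delta/\delta_0$. ∎

**Proof of necessity in Theorem 1.** In cases 2 and 3, Lemmas 9 and 10 show that $f$ is globally Lipschitz. In case 2, (19) bounds $A_f(J)$ uniformly over intervals of length $\delta/C_1$. In case 3, it bounds $A_f((-\ell/2,\ell/2))$ uniformly for large $\ell$, and hence bounds $A_f(J)$ for all $J$. Proposition 7 finishes both cases.

In case 1, $f$ is locally Lipschitz. Fix $\ell$ and put $g=f\circ\chi_\ell$. By sufficiency $\chi_\ell$ acts, so $g$ acts. The function $g$ is Lipschitz and supported in $[-\ell,\ell]$, so $Sg$ is bounded outside $K=[-\ell-1,\ell+1]$.

By Lemma 10 and (19), applied to $g$, finitely many intervals $J$ with $A_g(J)<\infty$ cover $K$. Then (13) gives $\|vSg\|_p\le C_g\|v\|_{F^\sigma}$ for all $v\in F^\sigma$, and (7) gives $g'\in\mathcal M$. Since $g=f$ on $(-\ell/2,\ell/2)$ and $\ell$ is arbitrary, $f'\in\mathcal M_{\rm loc}$. ∎

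## 6. Proof of Theorem 2

Let $q<\infty$ and let $u_k\to u$ in the relevant space. In case 1 the $u_k$ are uniformly bounded, so we may modify $f$ outside a bounded interval. Thus in all cases we may assume $f'\in\mathcal M$. Convergence of $f\circ u_k$ in $L^p$, and in $L^\infty$ in case 1, is immediate. It suffices to prove convergence in $F^s$ along a subsequence.

**Dimension one.** Pass to a subsequence with $\sum\|u_k-u\|_{F^s}<\infty$, and write $u_\infty=u$. Then $u_k\to u$ uniformly and $u_k'\to u'$ almost everywhere. The $|u_k'|$ have a common majorant $w\in L^{sp}$, and the $|R_hu_k(x)|$ have a common majorant in $L^p(\mathbb R;Y)$.

We show that both terms in (8) converge in $L^p(\mathbb R;Y)$. The term in braces converges pointwise and is bounded by $L|R_hu_k(x)|$, so dominated convergence applies. Write the other term as
$$B(f,u)(x,h)=(R_{hu'(x)}f)(u(x)).$$
It is linear in $f$, and its norm is $\|V_uSf\|_p$.

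Let $f_m$ be standard mollifications of $f$. Then $|R_hf_m|\le C_m\min(|h|,h^2)$. For fixed $m$, $B(f_m,u_k)\to B(f_m,u)$ almost everywhere, with majorant $C_m\min(|h|w(x),h^2w(x)^2)$. By (2) this majorant lies in $L^p(\mathbb R;Y)$, so the convergence holds in norm. It remains to prove that
$$\lim_{m\to\infty}\ \sup_{k\le\infty}\|V_{u_k}e_m\|_p=0,\qquad e_m=S(f-f_m).\tag{22}$$

The map $t\mapsto(h\mapsto R_hf(t))$ belongs to $L^p_{\rm loc}(\mathbb R;Y)$, and the corresponding map for $f_m$ is its mollification. Hence $e_m\to0$ in $L^p_{\rm loc}$. Translation invariance gives $\|f_m'\|_{\mathcal M}\le\|f'\|_{\mathcal M}$. By Proposition 7, $A_{f-f_m}(J)\lesssim\|f'\|_{\mathcal M}$ for all $m$ and all $|J|\le1$.

The argument for (3) bounds $G_\varepsilon u$ by a constant times the part of $D(u')$ with $|h|\le2\varepsilon$. Since $q<\infty$, it follows that $\|G_\varepsilon u\|_p\to0$ as $\varepsilon\to0$. The same holds for each $u_k$, and uniformly in $k$, because $G_\varepsilon u_k\le G_\varepsilon u+G_\infty(u_k-u)$. Similarly, $\sup_k\|\min(|u_k'|,a)\|_p\to0$ as $a\to0$.

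Given $\kappa>0$, we can therefore choose $\varepsilon$, and then $\ell_0\le1$, so that the function (9) has $L^p$ norm at most $\kappa$ for every $u_k$. Lemma 4 provides $H_k$ with $\|H_k\|_p\le\kappa$ such that $4H_k$ is a gradient of $V_{u_k}$ on every interval of length $\ell_0$.

The $V_{u_k}$ are bounded in $L^p$ and vanish outside a fixed bounded interval $K$. We may assume that $K$ is partitioned into intervals of length $\ell_0$. On each of them apply the pointwise bound of Lemma 5, and then (12) for $f-f_m$. Summing $p$-th powers gives
$$\|V_{u_k}e_m\|_p\le C'\|e_m\|_{L^p(K)}+C\|f'\|_{\mathcal M}\,\kappa,$$
where $C'$ is independent of $k$ and $m$. Let $m\to\infty$ and then $\kappa\to0$. This proves (22).

**Higher dimensions.** Pass to a subsequence with $\sum\|u_k-u\|_{F^s}<\infty$. In cases 1 and 2, (4) and (F3) allow us to require also $\sum\|\nabla(u_k-u)\|_{sp}<\infty$.

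By (F2), $u_k\to u$ in $F^s(\mathbb R)$ on almost every line parallel to an axis. By the one-dimensional case, $f\circ u_k\to f\circ u$ in $F^s(\mathbb R)$ on those lines. The one-dimensional estimates (1) and the summability just arranged bound the line norms of $f\circ u_k$ by a fixed function in $L^p(\mathbb R^{n-1})$. Dominated convergence and (F2) complete the proof. ∎

## 7. Two consequences

**The torus.** Let $F^s(\mathbb T^n)$ consist of the $2\pi$-periodic functions that are locally in $F^s$. Then $f$ acts on $F^s\cap L^\infty(\mathbb T^n)$ if and only if $f'\in\mathcal M_{\rm loc}$.

To see this, subtract $f(0)$. For sufficiency, localize as in [9]: $f\circ u=f\circ(\varrho u)$ wherever the cut-off $\varrho$ equals $1$. For necessity, note that the proof of case 1 uses the action only on functions with compact support in $(-1,2)^n$, and these extend periodically.

**The classical necessary conditions are not sufficient.** If $s\le1+1/p$, there is $f\in C^1\cap F^s_{\rm loc}$, with $f(0)=0$ and $f'$ compactly supported, that acts on none of the spaces in Theorem 1.

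Indeed, let $Z$ be the Banach space of continuous $\phi\in F^\sigma$ supported in $[-1,1]$, with norm $\|\phi\|_{F^\sigma}+\|\phi\|_\infty$. If $Z\subset\mathcal M$, uniform boundedness gives
$$\|\phi v\|_{F^\sigma}\le C\|\phi\|_Z\|v\|_{F^\sigma}\qquad(\phi\in Z,\ v\in C_c^\infty).$$
By (F4), choose $v$ equal to $1$ near $0$ with $2C\|v\|_{F^\sigma}<1$. Choose a rapidly oscillating $\phi\in Z$, supported where $v=1$, with $\|\phi\|_\infty\le\|\phi\|_{F^\sigma}=1$. This contradicts the inequality. So some $\phi\in Z$ lies outside $\mathcal M$. Having compact support, it also lies outside $\mathcal M_{\rm loc}$, and $f(t)=\int_0^t\phi$ is the required function.
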